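# A half-page proof of uniform convergence for biased tug-of-war with running costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Schikorra proved, using game trees, that the dynamic programming iteration for biased tug-of-war converges uniformly when the running cost has a positive lower bound. We prove their theorem in full generality with one explicit barrier and a one-line induction. The proof also gives a geometric rate. A separate short argument extends uniform convergence to all bounded nonnegative running costs, where a geometric rate can fail.

## 1. Introduction

### Setting

Let $X$ be a set and $Y$ a nonempty proper subset. For each $x\in Y$, let $B(x)\subset X$ be nonempty. Let $d(x)$ be the least $n\ge0$ for which there is a chain $x=x_0,x_1,\dots,x_n$ with $x_i\in B(x_{i-1})$ and $x_n\notin Y$. Put $d(x)=\infty$ if there is no such chain. We assume that, for some integer $D$,

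$$d(x)\le D\qquad\text{for all }x\in X. \tag{A}$$

These are exactly the *admissible setups* of Liu and Schikorra [7, Definition 1.5]. No topology, measurability or symmetry is assumed. By (A), for each $x\in Y$ there is a point $x'\in B(x)$ with $d(x')=d(x)-1$.

Fix $\mu\in(0,1)$ and put $\nu=1-\mu$. Let $f:Y\to\mathbb R$ and $F:X\setminus Y\to\mathbb R$ be bounded. For bounded $u:X\to\mathbb R$, define

$$
Tu(x)=\begin{cases}\mu\sup_{B(x)}u+\nu\inf_{B(x)}u+f(x),&x\in Y,\\[2pt] F(x),&x\notin Y.\end{cases}
$$

The equation $u=Tu$ is the dynamic programming principle of biased tug-of-war with running cost $f$. We write $\|\cdot\|$ for the supremum norm and $t_+=\max(t,0)$.

**Theorem 1.** *Suppose that $\lambda:=\inf_Yf>0$. Then $T$ has exactly one bounded fixed point $u$. For every bounded $u_0$ there is $L>\lambda$ such that*

$$\|T^ku_0-u\|\le L\,(1-\lambda/L)^k\qquad\text{for all }k\ge0.$$

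### Previous results

Without the rate, Theorem 1 is the main theorem of [7], together with its uniqueness corollary. The proof there is the only one I know in this generality. It first bounds the iterates through a system of recursive inequalities. It then represents them as nested infima and suprema over labelled binary trees, and shows that nearly optimal trees have little weight at maximal depth. No rate is stated, and the tree estimate gives weight $O(1/k)$ at depth $k$.

The stationary equation $u=Tu$ has been treated by other methods.

- Peres, Schramm, Sheffield and Wilson [11] used probability for $\mu=\frac12$ on undirected graphs, with $f=0$ or $\inf f>0$. The biased game is studied in [10].
- Armstrong and Smart [1] proved existence and uniqueness for continuous $f$ of one sign, for a Euclidean scheme modified near the boundary.
- Liu and Schikorra [8] proved existence for general dynamic programming equations by Perron's method.
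- Han and Wang [3] treated $\mu=\frac12$ on undirected graphs satisfying (A). They proved existence for bounded $f$, and uniqueness when $f\ge0$ or $f\le0$.

Convergence of the iteration is also known when the equation contains an integral average with positive weight [9], and for related finite-dimensional schemes [6].

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses no games, trees, compactness, comparison principle or cited result. To my knowledge, the geometric rate and the following extension are also new in this setting.

**Theorem 2.** *Suppose only that $f\ge0$. Then $T$ has exactly one bounded fixed point $u$, and $T^ku_0\to u$ uniformly for every bounded $u_0$.*

Replacing $(u,f,F,\mu)$ by $(-u,-f,-F,\nu)$ gives the corresponding theorems for $\sup f<0$ and for $f\le0$.

The ingredients have classical sources. Step 2 below is the scaling argument from Krasnosel'skii's theory of concave operators [5]; see also Du [2]. Although $T$ is in general neither concave nor convex, it is affine along rays, which is enough. The barrier in Step 1 is an analytic form of the strategy of pulling towards the boundary [7, 11], and strict supersolutions are used to obtain bounds in [8]. Section 4 uses a concave change of the unknown, a device familiar from uniqueness proofs for the infinity Laplacian such as Jensen's [4].

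## 2. Proof of Theorem 1

Write $Tu=Su+g$, where

$$
Su(x)=\mu\sup_{B(x)}u+\nu\inf_{B(x)}u,\quad g=f\quad\text{on }Y;
\qquad Su=0,\quad g=F\quad\text{off }Y.
$$

The map $S$ preserves order, is $1$-Lipschitz for $\|\cdot\|$, and satisfies $S(tu)=tSu$ for $t\ge0$.

Let $u_k=T^ku_0$ and $v_k=T^kv_0$, with $u_0,v_0$ bounded. We show that, for some $L>\lambda$,

$$\|u_k-v_k\|\le Lq^k\quad\text{for all }k\geq 0,\qquad\text{where }q=1-\lambda/L. \tag{1}$$

Adding one constant to $F$, $u_0$ and $v_0$ adds it to every $u_k$ and $v_k$. So in proving (1) we may assume that $g\ge\lambda$ and $u_0,v_0\ge0$. Then all $u_k,v_k\ge0$.

**Step 1: a barrier.** For $M>0$ let $w(x)=M(2-\nu^{d(x)})$, so that $M\le w\le2M$. For $x\in Y$, bounding the infimum by the value at $x'$ gives

$$Sw(x)\le\mu M(2-\nu^D)+\nu M(2-\nu^{d(x)-1})=w(x)-\mu\nu^DM. \tag{2}$$

The bound $Sw\le w-\mu\nu^DM$ also holds off $Y$, where $Sw=0$. Choose $M$ so large that $g\le\mu\nu^DM$ and $u_0,v_0\le w$. Then $Tw\le w$, so for all $k$,

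$$u_k,\,v_k\le w\le L:=2M.$$

**Step 2: scaling.** We claim that $v_k\ge(1-q^k)u_k$. For $k=0$ this says $v_0\ge0$. If it holds for $k$, then, since $g\ge\lambda=(1-q)L\ge(1-q)u_{k+1}$,

$$v_{k+1}\ \ge\ (1-q^k)Su_k+g\ =\ (1-q^k)u_{k+1}+q^kg\ \ge\ (1-q^{k+1})u_{k+1}.$$

Hence $u_k-v_k\le q^ku_k\le Lq^k$, and (1) follows by symmetry.

**Conclusion.** Take $v_0=Tu_0$ in (1). Then $\sum_k\|u_{k+1}-u_k\|<\infty$, so $u_k$ converges uniformly to a bounded function $u$. Since $T$ is continuous, $Tu=u$. Now (1), with $v_0=u$ and any bounded $u_0$, is the asserted estimate. If $u_0$ is itself a fixed point, that estimate forces $u_0=u$. ∎

## 3. Complements

The proof of the main theorem is complete. This section recovers the other results of [7], makes the constant explicit, and shows that (A) is necessary.

**Comparison principle** [7, Corollary 1.4]. Let $\underline v$ and $\overline v$ be bounded, with $\underline v\le T\underline v$ and $T\overline v\le\overline v$. Under the hypothesis of Theorem 1 or Theorem 2,

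$$\underline v\le\lim_kT^k\underline v=u=\lim_kT^k\overline v\le\overline v.$$

**Boundedness theorem** [7, Theorem 3.1]. Let $\bar S$ be $S$ with $\sup_{B(x)}$ replaced by $\sup_X$, and let $\Lambda>0$. Suppose that functions $u_k:X\to\mathbb R$ satisfy $\sup u_0<\infty$ and $u_{k+1}\le\bar Su_k+\Lambda$. Then

$$\sup_Xu_k\le\frac{4\Lambda}{\mu\nu^D}\qquad\text{whenever }k\Lambda\ge\sup u_0 .$$

Indeed, the computation (2) applies equally to $\bar S$. With $M=2\Lambda/(\mu\nu^D)$ it gives $\bar Sw\le w-2\Lambda$. So if $u_k\le w+c$ with $c\ge0$, then $u_{k+1}\le w+c-\Lambda$. By induction, $u_k\le w+(\sup u_0-k\Lambda)_+$, which proves the claim.

The bound for subsolutions in [7] is the case of a constant sequence. The bound for supersolutions follows by changing signs and exchanging $\mu$ and $\nu$.

**Two families of moves.** Section 2 is unchanged if the supremum is taken over a second, arbitrary family of nonempty sets. Only the family used in the infimum has to satisfy (A). This covers the generalization left as an exercise in [7].

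**An explicit constant.** If $\|f\|,\|F\|,\|u_0\|\le\Lambda$, then Theorem 1 holds with

$$L=\frac{6\Lambda}{\mu\nu^D}.$$

To see this, add $2\Lambda$ to $F$ and $u_0$, so that $\lambda\le g\le3\Lambda$ and $0\le u_0\le3\Lambda$. Step 1 then works with $M=3\Lambda/(\mu\nu^D)$. The limit $u$ also lies between $0$ and $w$, so Step 2 applies with $v_0=u$.

**Necessity of (A).** Suppose that $\inf f=\lambda>0$, but do not assume (A). If $d(x)\ge k+1$, then $x\in Y$ and $d\ge k$ on $B(x)$. By induction, $T^k0\ge k\lambda$ on $\{d\ge k\}$. So if (A) fails, the bounded functions $T^k0$ satisfy $\|T^k0\|\to\infty$ and cannot converge uniformly.

In particular, the version for balls in a metric space, stated in the introduction of [7], holds exactly when those balls satisfy (A). This is the hypothesis under which it is proved there.

## 4. Nonnegative running costs

When $\inf f=0$, scaling no longer gives a uniform gain. Instead, we gain from concavity where an iterate oscillates on $B(x)$, and from stepping towards the boundary where it does not.

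**Proof of Theorem 2.** Let $u_k$ and $v_k$ be two orbits with bounded initial data. After adding a constant as before, we may assume $g,u_0,v_0\ge0$. Step 1 did not use $\lambda>0$, so $0\le u_k,v_k\le L$ for some $L>0$. Dividing all the data by $L$, we may assume that

$$0\le u_k,v_k\le1\qquad\text{for all }k.$$

Fix $0<\varepsilon\le\frac12$ and define

$$h(s)=s+\varepsilon s(2-s),\qquad\eta_0=\varepsilon,\qquad\eta_j=\tfrac1{18}\,\varepsilon\mu\nu\,\eta_{j-1}^2\quad(1\le j\le D).$$

On $[0,1]$ we have $1\le h'\le2$ and $s\le h(s)\le s+\varepsilon$. The numbers $\eta_j$ are positive and decreasing. Put

$$z_k(x)=h(u_k(x))+\varepsilon-\eta_{d(x)},$$

so that $u_k\le z_k\le u_k+2\varepsilon$. We claim that

$$Tz_k\le z_{k+1}-\eta_D\qquad\text{on }Y. \tag{3}$$

Fix $x\in Y$, and write $j=d(x)$, $a=\sup_{B(x)}u_k$, $b=\inf_{B(x)}u_k$ and $r=a-b$. Since $h'\ge1$ and $f\ge0$,

$$h(u_{k+1}(x))\ge h(\mu a+\nu b)+f(x)=\mu h(a)+\nu h(b)+f(x)+\varepsilon\mu\nu r^2. \tag{4}$$

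We have $z_k\le h(u_k)+\varepsilon$ everywhere. At the point $x'\in B(x)$ we also have

$$z_k(x')\le h(a)+\varepsilon-\eta_{j-1}\le h(b)+\varepsilon-(\eta_{j-1}-2r).$$

Therefore

$$\sup_{B(x)}z_k\le h(a)+\varepsilon,\qquad\inf_{B(x)}z_k\le h(b)+\varepsilon-(\eta_{j-1}-2r)_+ .$$

Combining these bounds with (4) gives

$$Tz_k(x)\le z_{k+1}(x)+\eta_j-\big[\varepsilon\mu\nu r^2+\nu(\eta_{j-1}-2r)_+\big].$$

If $r\ge\eta_{j-1}/3$, the first term in the bracket is at least $2\eta_j$. Otherwise the second is at least $\nu\eta_{j-1}/3\ge2\eta_j$. Since $\eta_j\ge\eta_D$, this proves (3).

Next let $c_k=(1-k\eta_D)_+$. We show by induction that $v_k\le z_k+c_k$. For $k=0$ this holds because $v_0\le1$ and $z_0\ge0$. Suppose it holds for $k$. Off $Y$ we have $v_{k+1}=u_{k+1}\le z_{k+1}$. On $Y$, (3) gives

$$v_{k+1}\le Tz_k+c_k\le z_{k+1}+c_k-\eta_D\le z_{k+1}+c_{k+1}.$$

Thus $v_k\le u_k+2\varepsilon$ once $c_k=0$. By symmetry,

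$$\|u_k-v_k\|\le2\varepsilon\qquad\text{for all }k\ge1/\eta_D. \tag{5}$$

The threshold $1/\eta_D$ is the same for all pairs of orbits with values in $[0,1]$. Applying (5) to $u_k$ and $u_{k+m}$, for every $m\ge0$, shows that $(u_k)$ is uniformly Cauchy. Its limit is a bounded fixed point, by continuity of $T$. By (5), any two orbits have the same limit, so the bounded fixed point is unique. ∎

Two examples show the limits of Theorem 2.

**There need not be a geometric rate.** Take $\mu=\frac12$ and $f=0$. For even $N\ge4$, take interior points $x_1,\dots,x_{N-1}$ and boundary points $x_0,x_N,b_1,\dots,b_{N-1}$, with

$$B(x_n)=\{x_{n-1},x_{n+1},b_n\},\qquad F(x_0)=0,\quad F(x_N)=1,\quad F(b_n)=n/N.$$

The fixed point is $u(x_n)=n/N$. Let $u_k=F$ on the boundary, and

$$u_k(x_n)=\frac nN+\frac1N\cos^k\Big(\frac\pi N\Big)\sin\Big(\frac{\pi n}N\Big).$$

Then $u_k(x_{n-1})\le F(b_n)\le u_k(x_{n+1})$, so

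$$Tu_k(x_n)=\tfrac12\big(u_k(x_{n-1})+u_k(x_{n+1})\big)=u_{k+1}(x_n).$$

The disjoint union of these setups satisfies (A) with $D=1$. On it, $\|u_k-u\|\ge N^{-1}\cos^k(\pi/N)$ for every even $N\ge4$. This rules out any bound $Cq^k$ with $q<1$.

**The sign condition cannot be dropped** [11, §2.2]. Take $X=\{0,1,2\}$, $Y=\{1,2\}$, $B(1)=B(2)=X$ and $\mu=\frac12$. Let $F(0)=0$, $f(1)=-1$ and $f(2)=1$. Then $(u(0),u(1),u(2))=(0,t-2,t)$ is a fixed point for every $t\in[0,2]$.
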